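# Chaos behind a non-invertible measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Surrogate data tests allow for a Gaussian linear process observed through an invertible function. A rejection may therefore mean only that the instrument squares its input. We construct a test for the much larger null hypothesis of a stationary Gaussian process with arbitrary spectrum, observed through an unknown, noisy, non-invertible function. The test compares a nonlinear prediction error with the misfit of the best folded linear signal, and its size is controlled at every record length $N$. It detects every ergodic deterministic series of finite embedding dimension and positive entropy, even if the null hypothesis allows $o(N)$ folds. In the minimax sense, order $N$ is the threshold for any test. With unrestricted folding, even a fixed chaotic flow cannot be detected at almost all sampling rates. The results are analytical, and the constants are conservative.

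## 1 Introduction

A test for nonlinearity is useful to the extent that its null hypothesis covers the uninteresting explanations of the data. The standard choice [1–3] is a Gaussian linear process seen through a static, monotonic function.

Suppose, however, that a damped oscillator $x_n$ is driven by noise and the detector records its power $x_n^2$. Or suppose that an interferometer records $\cos x_n$, with some read-out noise. The dynamics is linear in both cases, but neither measurement is invertible. Schreiber and Schmitz [3, Secs. 4.1 and 7.1] single this out as a serious limitation. Their framework has no test for such a hypothesis and cannot tell its effects from nonlinear dynamics.

Later work has, to our knowledge, left this gap open. Kugiumtzis [4, 5] matches the distribution and autocorrelations of the data even when the original transformation is not monotonic. His surrogates are nevertheless monotonic images of Gaussian processes, so they need not have the null distribution of a nonlinear statistic. Rigorous studies of surrogates [6, 7] concern directly observed Gaussian series. Time reversal symmetry [8] survives any static measurement, but many chaotic signals share it. Ryabko [9] gives an abstract criterion for the existence of consistent tests for a fixed class of ergodic processes. The class considered here grows with $N$ and includes non-ergodic processes.

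We shall show that a folded Gaussian process cannot be both highly predictable and rich in information. Low dimensional chaos has both properties. The resulting test needs no assumption on the order, memory or end point behaviour of the Gaussian process.

Section 2 describes the test, Sec. 3 proves its validity, and Sec. 4 establishes its power. Section 5 shows how much folding defeats every test. One spectral estimate is deferred to the Appendix.

## 2 A test for folded linear processes

### 2.1 The null hypothesis

Let $s_1,\dots,s_N$ be digitised to $q\ge2$ values. Real valued records are treated in Sec. 4.2. The null hypothesis $\mathcal H_k$ states that
$$s_n=g(x_n,\nu_n).\tag{1}$$
Here $\{x_n\}$ is stationary Gaussian, with zero mean, unit variance and any spectral measure. The $\nu_n$ are independent standard normal variables, independent of $\{x_n\}$. They can generate any memoryless measurement noise. The measurable function $g$ is unknown. We require only that, for each $\nu$, the line splits into at most $k+1$ intervals on which $g(\cdot,\nu)$ is constant.

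If a measurement function has $f$ monotonic pieces and its output is sorted into $q$ intervals, then $k<fq$. The classical hypothesis has $f=1$, and a square has $f=2$.

### 2.2 Prediction error and linear misfit

Choose a map $\chi$ to $\{0,1\}$, for example a threshold, and put $b_n=\chi(s_n)$. For an embedding dimension $m\ge1$, define
$$\hat\eta=\min_F\frac1N\,\#\{m<n\le N:\ b_n\ne F(s_{n-m},\dots,s_{n-1})\}.\tag{2}$$
This is the error of a locally constant predictor that takes a majority vote in each cell of delay space.

Comparing nonlinear and linear fits is an old strategy [10]. Our linear competitor must be allowed to fold its output. Fix a level $\alpha\in(0,1)$ and an integer $L\ge1$, and set
$$\Lambda=10N/\alpha,\qquad r=\lceil4\ln\Lambda\rceil,\qquad J=\lceil28(m+1)r\sqrt N\rceil .$$
A *stable filter* is a map
$$(Av)_n=v_n-\sum_{i=1}^m a_iv_{n-i},\qquad m<n\le N,$$
whose characteristic roots lie in the closed unit disc. With $\|\cdot\|$ the Euclidean norm, call $z=u+v\in\mathbb R^N$ a *linear signal* if:

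- $u$ is a combination of sines and cosines at no more than $J$ of the frequencies $\pi l/(rN)$, $l=0,\dots,rN-1$;
- $\|Av\|\le2\sqrt N/L$ for some stable filter $A$;
- $\|u\|,\|v\|\le\Lambda^5$.

A *labelling* is a function $\Gamma:\mathbb R\to\{0,1\}$ that switches value at most $3k$ times. An index $n$ is *fitted* if $\Gamma=b_n$ throughout $[z_n-1,z_n+1]$. The misfit is
$$\Delta(b)=\min_{z,\Gamma}\frac1N\,\#\{m<n\le N:\ n\text{ is not fitted}\}.\tag{3}$$

### 2.3 Test design

We reject $\mathcal H_k$ when
$$\Delta(b)>310L\,(\hat\eta+\delta_N),\qquad \delta_N=\frac{q^m+\ln(5/\alpha)}{\sqrt N}.\tag{4}$$
This analytical threshold takes the place of a surrogate ensemble.

**Theorem 1.** *For every $N$, every $k\le N$ and every process in $\mathcal H_k$, the probability of (4) is at most $\alpha$.*

Since $\Delta\le1$, rejection is impossible unless $\delta_N<1/310$. We assume this inequality in Secs. 3 and 4 and in the Appendix. It implies $\sqrt N>310(m+1)$ and $r\ge24$.

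## 3 Size of the test

### 3.1 Removing the spectral lines

Time averages of a general Gaussian process need not be close to their expectations. The following lemma, proved in the Appendix, confines the difficulty to a few sinusoids. Put $\epsilon=\Lambda^{-3}$.

**Lemma 1.** *The process $\{x_n\}$ can be realised together with two mutually independent, centred Gaussian sequences $u^\circ$ and $y$ such that:*

1. *$u^\circ$ is a combination of sines and cosines at no more than $J$ of the above frequencies.*
2. *For $1\le n\le N$, we have $\mathrm E(x_n-u_n^\circ-y_n)^2\le2\epsilon^2$, $\mathrm E(u_n^\circ)^2\le4$ and $\mathrm Ey_n^2\le2$.*
3. *$y$ is stationary and has an independent white component of variance $\epsilon^2$. Its delay vectors $Y_n=(y_n,\dots,y_{n-m})$ satisfy, for all real vectors $\mathbf c_n$,*
$$\operatorname{Var}\sum_n\mathbf c_n\cdot Y_n\le\sqrt N\sum_n\operatorname{Var}(\mathbf c_n\cdot Y_n).\tag{5}$$

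Sums over $n$ run over $m<n\le N$, and the noise $\nu$ is taken independent of all these sequences.

Replacing $x_n$ by $u_n^\circ+y_n$ changes $s_n$ only if $x_n$ is within $\Lambda^{-2}$ of a jump of $g(\cdot,\nu_n)$, or if the replacement moves it by more than $\Lambda^{-2}$. The probability of any change in the record is therefore at most
$$N(k\Lambda^{-2}+2\epsilon^2\Lambda^4)\le0.03\alpha .$$
We make this replacement. Markov's inequality also gives $\|u^\circ\|,\|y\|\le\Lambda$, except with probability $6N/\Lambda^2\le0.06\alpha$. The remaining estimates are made conditionally on $u^\circ$.

We use a theorem of Chen, Dafnis and Paouris [11, Theorem 1(i)]. Suppose that centred, jointly Gaussian vectors $X_n$ have a joint covariance matrix bounded by $p$ times its block diagonal part. Then
$$\mathrm E\prod_n f_n(X_n)\le\prod_n\big(\mathrm Ef_n(X_n)^p\big)^{1/p}$$
for all measurable $f_n\ge0$.

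Take $X_n=(Y_n,\nu_n,\dots,\nu_{n-m})$. The condition holds with $p=\sqrt N$, by (5) and because each $\nu_n$ occurs in at most $m+1$ blocks. With $f_n=\exp(\phi_n/\sqrt N)$, Markov's inequality gives
$$\Pr\Big(\sum_n\phi_n(X_n)>\sum_n\ln\mathrm Ee^{\phi_n(X_n)}+t\sqrt N\Big)\le e^{-t}.\tag{6}$$

### 3.2 Predictable symbols are insensitive to perturbations

Write the best linear prediction of $y$ as
$$y_n=\sum_{i=1}^m a_iy_{n-i}+\sigma\xi_n .$$
The variable $\xi_n$ is standard normal and independent of the $m$ preceding values, and $\sigma\ge\epsilon$. The corresponding Yule–Walker filter $A$ is stable, since the covariance matrix is positive definite. Let $\sigma_y^2=\mathrm Ey_n^2$, and define $\theta\in(0,\pi/2]$ by $\cos\theta=1-\sigma^2/\sigma_y^2$.

Put $G=\chi\circ g$. For independent standard normal $w,w',\nu,\nu'$, let
$$S_n(\psi)=\Pr\big(G(u_n^\circ+\sigma_yw,\nu)\ne G(u_n^\circ+\sigma_y(w\cos\psi+w'\sin\psi),\nu')\big).$$
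This is a noisy version of the rotation sensitivity of Kindler and O'Donnell [12]. Their subadditivity argument applies. Divide the rotation into $L$ equal steps, with fresh noise at each point. If the end symbols differ, some consecutive pair differs, so $S_n(\psi)\le LS_n(\psi/L)$.

The function $S_n$ is also nondecreasing on $[0,\pi/2]$. Indeed, let $\hat p_l$ be the orthonormal Hermite coefficients of $w\mapsto\mathrm E_\nu G(u_n^\circ+\sigma_yw,\nu)$. Mehler's formula gives
$$S_n(\psi)=2\hat p_0-2\sum_{l\ge0}\hat p_l^2\cos^l\psi .$$
Consequently,
$$S_n(\psi)\le LS_n(\theta)\quad\text{for}\quad\psi=\min(L\theta,\pi/2).\tag{7}$$

We next bound $S_n(\theta)$ by the observed prediction error. Let $p_n$ be the probability that $b_n=1$, given the $m$ preceding values of $y$ and $\nu$. Drawing $(\xi_n,\nu_n)$ twice shows that $S_n(\theta)=2\mathrm Ep_n(1-p_n)$. Any fixed predictor $F$ therefore errs at time $n$ with probability at least
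$$\mathrm E\min(p_n,1-p_n)\ge S_n(\theta)/2 .$$

Apply (6) with $\phi_n$ equal to minus the indicator of this error, and with $t=q^m+\ln(5/\alpha)$. An indicator $I$ satisfies $\ln\mathrm Ee^{-I}\le-(1-1/e)\mathrm EI$. There are $2^{q^m}$ predictors, so a union bound gives
$$\sum_nS_n(\theta)\le\frac{2e}{e-1}\,N(\hat\eta+\delta_N),\tag{8}$$
except with probability $\alpha/5$.

### 3.3 Constructing the fit

With $\psi$ from (7), put $\rho=\cos\psi$ and $\tau=\sigma_y\sin\psi$. Since $\cos\theta\ge1-\theta^2/2$, we have $\theta\ge\sqrt2\sigma/\sigma_y$. If $\psi=L\theta$, then $\tau\ge2\sigma_y\psi/\pi\ge0.9L\sigma$. Otherwise $\rho=0$ and $\tau=\sigma_y\ge\sigma$. In both cases,
$$\tau\ge0.9\epsilon,\qquad \rho\sigma/\tau\le1/(0.9L).$$

Take $u=u^\circ/\tau$, $v=\rho y/\tau$ and $z=u+v$. On the event $\|u^\circ\|,\|y\|\le\Lambda$, both $u$ and $v$ have norm at most $\Lambda^5$. Equation (6), with $\phi_n=\xi_n^2/4$ and $t=\ln(5/\alpha)$, gives
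$$\sum_n\xi_n^2\le2N\ln2+4t\sqrt N\le2N,$$
except with probability $\alpha/5$. Then $\|Av\|\le2\sqrt N/L$, and $z$ is a linear signal.

To construct the labelling, let $p(z')=\mathrm E_\nu G(\tau z',\nu)$, and let $\bar p_j$ be its average over the cell $[j,j+1)$. Each $G(\cdot,\nu)$ switches at most $k$ times, so $\sum_j|\bar p_{j+1}-\bar p_j|\le k$. Label a cell 1 if $\bar p_j>2/3$ and 0 if $\bar p_j<1/3$. Extend the labels to the other cells without creating additional switches. Each switch uses a variation of at least $1/3$, so there are at most $3k$ of them.

For a fresh standard normal $w$, set
$$W_n=\mathrm E_w|b_n-p(z_n+w)| .$$
This is a function of $X_n$, and $\mathrm EW_n=S_n(\psi)$. Every cell meeting $[z_n-1,z_n+1]$ lies in $[z_n-2,z_n+2]$, and the normal density exceeds $3/56$ on $[-2,2]$. If $W_n<1/56$, each such cell therefore has $|b_n-\bar p_j|<1/3$, and $n$ is fitted.

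By (7) and Markov's inequality, $\Pr(W_n\ge1/56)\le56LS_n(\theta)$. Apply (6) to the indicators of these events, using $\ln\mathrm Ee^I\le(e-1)\mathrm EI$. Except with probability $\alpha/5$, the number of unfitted indices is at most
$$56(e-1)L\sum_nS_n(\theta)+\sqrt N\ln(5/\alpha).$$
By (8), this is at most $(112e+1)LN(\hat\eta+\delta_N)$, and $112e+1<310$. The exceptional probabilities add up to at most $0.69\alpha$. This proves Theorem 1. ∎

## 4 Discrimination power

### 4.1 Counting the sequences that can be fitted

A weakly driven linear filter produces little information at coarse resolution, a fact familiar from the $\epsilon$-entropy of Gaussian processes [13]. We need a version that is uniform over all filters and labellings. Write $H(p)=-p\ln p-(1-p)\ln(1-p)$ and $\beta=6L^{-1/(m+1)}$.

**Theorem 2.** *Let $d\ge0$, $d+\beta\le1/2$, $k\le N/6$ and $\beta N\ge16$. Then*
$$\ln\#\{b:\Delta(b)\le d\}\le N\big[H(d+\beta)+(m+2)\beta+H(3k/N)\big]+R,\tag{9}$$
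*where $R=16J\ln\Lambda+m\ln L$. For fixed $m,L,\alpha$, we have $R=O(\sqrt N\ln^2N)$.*

*Proof.* We first bound the singular values of a stable filter. Its inverse has impulse response bounded in modulus by $\binom{j+m-1}{m-1}$ at lag $j$.

For an integer $M\ge1$, cut the time axis into blocks of length $mM$. Consider sequences that vanish at the first $m$ positions of every block. They form a subspace of codimension at most $m+N/M$. Solving the recursion within each block and using Young's inequality gives, on this subspace,
$$\|v\|\le\binom{mM}{m}\|Av\|\le(eM)^m\|Av\| .$$
For $1\le j\le N-m$, take $M=\lfloor N/j\rfloor+1\le2N/j$. The codimension is then less than $m+j$. By the min–max principle, the $(m+j)$-th smallest eigenvalue of $A^{\mathsf T}A$ is at least $(j/6N)^{2m}$.

We now cover all linear signals by a finite set. The coefficient vectors of stable filters have $\ell^1$ norm at most $2^m$. They therefore admit an $\ell^1$ net of mesh $1/(L\Lambda^5)$, consisting of at most $(3\cdot2^mL\Lambda^5)^m$ stable filters. Every admissible $v$ satisfies $\|Av\|\le3\sqrt N/L$ for some member $A$ of this net.

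Expand $v$ in the eigenbasis of $A^{\mathsf T}A$. Its first $m$ coordinates can be approximated to distance 1 using $(3\Lambda^5)^m$ points. Since $L=(6/\beta)^{m+1}$, the remaining coordinates lie in an ellipsoid with semi-axes
$$r_0(\beta N/j)^m,\qquad r_0=\beta\sqrt N/2 .$$
Discarding those with $j>\beta N$ causes an error of at most $r_0$. The ellipsoid in the other $j_0=\lfloor\beta N\rfloor$ coordinates contains the ball of radius $r_0$. A comparison of volumes gives an $r_0$-net of size at most
$$3^{j_0}\big[(\beta N)^{j_0}/j_0!\big]^m\le e^{(m+2)\beta N}.$$
Finally, $(rN)^J(3\Lambda^5)^{2J}$ points approximate every admissible $u$ to distance 1.

Thus every linear signal has an approximation $\tilde z$ in our finite set with
$$\|z-\tilde z\|\le\sqrt2r_0+2\le\sqrt{\beta N}.$$
At most $\beta N$ coordinates differ by more than 1. If $\Delta(b)\le d$, it follows that $b_n=\Gamma(\tilde z_n)$, except at the first $m$ indices and at most $(d+\beta)N$ others. These exceptions can be chosen in at most $2^me^{NH(d+\beta)}$ ways.

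For fixed $\tilde z$, sorting its entries shows that labellings produce at most $2e^{NH(3k/N)}$ patterns. Multiply all the counts. The factors not displayed in (9) have total logarithm
$$J\ln(rN)+2(J+m)\ln(3\Lambda^5)+(m^2+m+1)\ln2+m\ln L\le R. \qquad ∎$$

### 4.2 Chaotic alternatives

For fixed $m,q,\chi$, let $\mathcal A_N(\eta,h)$ consist of all laws of the record under which $\hat\eta\le\eta$ almost surely and no word $b_1\dots b_N$ has probability above $e^{-hN}$. These are the predictable, informative sources of length $N$. They need not be stationary.

**Theorem 3.** *For every $m$ and $0<h\le\ln2$ there are $L$, $\eta_0>0$ and $c>0$ such that, for fixed $q,\chi,\alpha$ and $k\le cN$:*

*(a) For all large $N$, test (4) has power at least $1-e^{-hN/2}$ against every member of $\mathcal A_N(\eta_0,h)$.*

*(b) Its power tends to one against every stationary ergodic series for which $\{b_n\}$ has entropy rate at least $h$ and some predictor $F$ has error probability below $\eta_0$.*

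*Proof.* Choose $L$ so that $\beta\le1/4$ and $H(2\beta)+(m+2)\beta\le h/4$. Put $\eta_0=\beta/(620L)$, and choose $c\le1/6$ with $H(3c)\le h/8$. For large $N$ we have $\delta_N\le\eta_0$, $\beta N\ge16$ and $R\le hN/8$.

If $\hat\eta\le\eta_0$ and the test does not reject, then $\Delta(b)\le\beta$. By Theorem 2, this confines $b$ to a fixed set of at most $e^{hN/2}$ words. Part (a) follows.

In (b), the ergodic theorem gives $\hat\eta\le\eta_0$ with probability tending to one. By the Shannon–McMillan theorem, the probability of any set of $e^{hN/2}$ words tends to zero. ∎

Part (b) does not require exact determinism. When determinism does hold, no parameters need be known in advance. Call a real valued series *chaotic* if it is stationary and ergodic, has positive Kolmogorov–Sinai entropy, and obeys
$$s_n=\Phi(s_{n-m},\dots,s_{n-1})$$
for some $m$ and some measurable $\Phi$. This covers every ergodic system of positive entropy observed through an injective delay reconstruction [14].

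**Corollary.** *Let $f_N=o(N)$. There is one sequence of tests with both of the following properties. At every $N$, its size is at most $\alpha$ for all real valued processes (1) in which each $g(\cdot,\nu)$ has at most $f_N$ monotonic pieces. Its power tends to one against every chaotic series.*

*Proof.* Enumerate all choices of $m$, $L$, a finite partition with rational cut points, and one of these cut points as the threshold $\chi$. Run the $i$-th test at level $2^{-i}\alpha$ with $k=qf_N$. Omit it if $k>N$ or $\delta_N\ge1/310$, which leaves finitely many tests. Reject if any of them rejects. Theorem 1 bounds the size.

The rational thresholds together generate the process, and entropy is subadditive under joins of partitions. For a chaotic series, some threshold therefore has entropy rate $h>0$. Take $L$ and $\eta_0$ from Theorem 3.

The corresponding symbol $b_n$ is a function of the $m$ preceding real values. By martingale convergence, its optimal prediction error tends to zero as the partition is refined. Some fixed partition thus gives an error below $\eta_0$. For this partition $qf_N\le cN$ eventually, and Theorem 3(b) applies. ∎

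### 4.3 Example: two chaotic maps

Consider the logistic map $s_{n+1}=4s_n(1-s_n)$ with its natural measure. Digitise at $1/2$ and its two preimages, and let $b_n$ indicate $s_n>1/2$. The $b_n$ are independent fair bits, yet each is determined by the previous digitised value. The record lies in $\mathcal A_N(0,\ln2)$ with $m=1$. For large $N$, the probability of missing it is at most $2^{-N/2}$, even when the null hypothesis allows $cN$ jumps.

Next consider the cat map in the form $s_{n+1}=3s_n-s_{n-1}\pmod1$, with uniformly distributed initial values. Its law is invariant under time reversal, so it has no asymmetry to detect. It is chaotic with $m=2$, and the Corollary applies.

### 4.4 Avoiding the minimisation

We know no efficient algorithm for (3). For fixed $k$, however, counting words suffices.

Choose a window length $T$, and compute all constants with $(T,\alpha/2)$ in place of $(N,\alpha)$. Let $\mathcal N$ be the integer part of the bound on the number of words in Theorem 2, for $d=310L(\eta_0+\delta_T)$. Then proceed as follows:

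1. Form all $N-T+1$ windows of length $T$.
2. Discard those whose own prediction error exceeds $\eta_0$.
3. Among the rest, discard those carrying the $\mathcal N$ most frequent binary words.
4. Reject if more than half of the original windows remain.

For fixed $T$, the work is linear in $N$.

To check the size, consider the windows that survive step 2 but would not be rejected by (4). They carry at most $\mathcal N$ distinct words. Hence the fraction left after step 3 is at most the fraction that (4) would reject. Under $\mathcal H_k$ the latter has mean at most $\alpha/2$, so Markov's inequality gives size at most $\alpha$.

Under an alternative as in Theorem 3(b), take $T$ large enough that $\mathcal N\le e^{hT/2}$, that a window survives step 2 with probability above $0.9$, and that any $\mathcal N$ words have total probability below $0.1$. By the ergodic theorem, the power then tends to one as $N\to\infty$.

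## 5 Questions of interpretation

The bound on the number of folds cannot be dropped. A sufficiently complicated measurement function can store a chaotic record, which a slow linear oscillation then reads out. We use
$$x_n=\frac\gamma\omega\,(U\cos\omega n+V\sin\omega n),\tag{10}$$
with independent standard normal $U,V$. This process is stationary and Gaussian, and its variance can be absorbed into $g$.

Its correlations are limits of AR(2) correlations. For a fixed $g$ with finitely many jumps, the law of the digitised record is continuous under this limit. Both results below therefore hold even for tests that are required to be valid only for AR(2) dynamics.

### 5.1 The critical number of folds

**Theorem 4.** *For every $0<\kappa<1$ there is $h>0$ with the following property. For each $\eta>0$ there are $q,\chi,C$ such that, for $m=2$, large $N$ and $k\ge CN$, every level $\alpha$ test of $\mathcal H_k$ has power at most $\alpha/(1-\kappa)$ against some member of $\mathcal A_N(\eta,h)$.*

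Taking $\eta=\eta_0$ and comparing with Theorem 3(a), we see that the minimax threshold for these classes has order exactly $N$.

*Proof.* Choose $0<c_0<c_1$ so that the event
$$|U|\le c_1,\qquad c_0\le|V|\le c_1$$
has probability at least $1-\kappa/2$. In (10), put $\gamma=1/(6c_1)$, $c_2=4c_1/c_0$ and $\omega=1/(c_2N)$.

On this event, the derivative of (10) stays within $\gamma c_0/2$ of $\gamma V$ for $0\le n\le N$. Thus $x_n$ is monotonic, with steps between $v_0=\gamma c_0/2$ and $1/4$ in modulus. Moreover, $|x_n|\le c_2N$, and its second differences are at most $1/N$ in modulus.

Draw independent fair bits $\zeta_j$, and fix an integer $Q\ge8$. On $[-c_2N,c_2N]$ define
$$g(x)=\big(\zeta_{\lfloor x\rfloor-1},\ \zeta_{\lfloor x\rfloor},\ \zeta_{\lfloor x\rfloor+1},\ \lfloor Q(x-\lfloor x\rfloor)\rfloor\big),$$
and continue $g$ by constants outside. Let $\chi$ select the second entry. Then $q=8Q$, and $g$ has at most $CN$ jumps with $C=3Qc_2$.

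For $N\ge Q$, the two preceding observations determine $x_n-\lfloor x_{n-1}\rfloor$ to within $3/Q$, by linear extrapolation. They therefore determine $b_n$, unless $x_n$ is within $3/Q$ of an integer. Since the variance of $x_n$ diverges, this exception has probability at most $7/Q$ for large $N$. Choose $Q\ge14/(\eta\kappa)$. By Markov's inequality, the fraction of exceptions exceeds $\eta$ with probability at most $\kappa/2$.

We have found an event $\mathcal E$ of probability at least $1-\kappa$, depending only on $(U,V)$, on which $\hat\eta\le\eta$ and the record visits at least $v_0(N-1)$ different bits. Conditional on $\mathcal E$, each binary word has probability at most $2^{-v_0(N-1)}$. For large $N$, this conditional law belongs to $\mathcal A_N(\eta,h)$ with $h=v_0/2$.

For each fixed choice of the bits, the record obeys $\mathcal H_k$. Averaging over the bits gives $\Pr(\text{reject})\le\alpha$. Hence $\Pr(\text{reject}\mid\mathcal E)\le\alpha/(1-\kappa)$. ∎

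### 5.2 Sampled flows

The alternative in Theorem 4 depends on $N$. With more folds, any given flow can be imitated. Let $Z(t)$ be a stationary digitised signal in continuous time, with right-continuous paths and a finite mean number $K$ of jumps per unit time. Let $\Pi_N(B)$ be the power of a test against the record $Z(B),Z(2B),\dots,Z(NB)$.

**Theorem 5.** *If $k/N^3\to\infty$, then every sequence of level $\alpha$ tests of $\mathcal H_k$ satisfies*
$$\limsup_{N\to\infty}\mathrm E\,\Pi_N(\gamma V)\le\alpha$$
*for every $\gamma>0$, with $V$ standard normal. In particular, for $\alpha<1/2$, the power cannot tend to one at almost every sampling interval $B>0$.*

*Proof.* Put $\ell=(k/N^3)^{1/3}$, and take $\omega=1/(\ell N^3)$ in (10). Let $g$ be an independent sample path of $Z$ on $[-\ell^2N^3,\ell^2N^3]$, continued by constants. Its expected number of jumps is $o(k)$. With probability tending to one, it has at most $k$ jumps and all $x_n$ lie in this interval.

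Taylor's formula gives
$$|x_n-\gamma U/\omega-\gamma Vn|\le\gamma(|U|+|V|)\,\omega N^2 .$$
The probability that $Z$ jumps between $x_n$ and its linear approximation for some $n$ is at most $2K\gamma\omega N^3\to0$. By stationarity, given $(U,V)$, the sequence $Z(\gamma U/\omega+\gamma Vn)$ has the law of $Z(\gamma Vn)$.

The flow sampled at interval $\gamma V$ is therefore within $o(1)$, in total variation, of a mixture of null laws. This proves the bound. The last assertion follows because $\Pr(V>0)=1/2$. ∎

## 6 Conclusions

Invertibility of the measurement is not needed to separate deterministic chaos from Gaussian linear dynamics. It suffices that the number of folds be small compared with the record length. The null hypothesis may then include any spectrum, digitisation and memoryless measurement noise, with a size guarantee at every $N$.

Several limitations remain. The constants are too large for records of ordinary length, and the word counting version may need exponentially many data points in $T$. Power is proved against nearly deterministic alternatives, so conventional surrogates remain useful for weak stochastic nonlinearity under the narrower hypothesis. Measurements with memory are not covered. For a fixed flow, we have not located the threshold between $N$ and $N^3$ jumps. Finally, a rejection excludes (1) but does not by itself establish chaos.

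## Appendix: Proof of Lemma 1

Let $\mu$ be the spectral probability measure on $[0,\pi]$, so that $\mathrm Ex_0x_n=\int\cos(\lambda n)\,d\mu$. Partition $[0,\pi]$ into $N$ intervals $I_j$ of length $\pi/N$. Define positive semidefinite matrices
$$(M_j)_{ll'}=\int_{I_j}\cos(\lambda(l-l'))\,d\mu,\qquad 0\le l,l'\le m .$$

**Reweighting.** We adapt the coherence reducing reweighting of Cohen et al. [15] to spectral bands. Put $D=28\sqrt N$. Maximise $\sum_jf_j$ over $f\in[0,1]^N$, subject to
$$f_jM_j\preceq\Sigma/D\quad\text{for all }j,\qquad \Sigma=\epsilon^2I+\sum_jf_jM_j .$$
The feasible set is compact and contains zero.

If $f_j<1$ at a maximum, then $\Sigma/D-f_jM_j$ is singular. Otherwise $f_j$ could be increased, which only relaxes the other constraints. Hence $\operatorname{tr}(\Sigma^{-1}f_jM_j)\ge1/D$ for each such $j$. These traces sum to at most $m+1$, so at most $(m+1)D$ bands have $f_j<1$.

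Write $x=x^{(1)}+x^{(2)}$, where the independent Gaussian summands have spectral measures $f_j\mu$ and $(1-f_j)\mu$ on $I_j$. Let $y$ be $x^{(1)}$ plus independent Gaussian white noise of variance $\epsilon^2$. Then $Y_n$ has covariance $\Sigma$.

**The sinusoids.** In the spectral representation of $x^{(2)}$, replace $\cos\lambda n$ and $\sin\lambda n$ on each band by their Lagrange interpolants in $\lambda$ at the $r$ grid frequencies of that band. Call the result $u^\circ$. It involves at most $(m+1)Dr\le J$ frequencies.

For $1\le n\le N$, each interpolation error is at most
$$N^r(\pi/N)^r/r!\le e^{-r}\le\Lambda^{-4},$$
since $r\ge24$. Thus $\mathrm E(x_n^{(2)}-u_n^\circ)^2\le2\Lambda^{-8}\le\epsilon^2$. Statements 1 and 2 follow.

**The variance bound.** We follow Gallagher's proof of the large sieve inequality [16]. Set
$$|\mathbf c|_\Sigma^2=\mathbf c^*\Sigma\mathbf c,\qquad \mathbf e(\lambda)=(e^{-il\lambda})_{l=0}^m,\qquad \mathbf C(\lambda)=\sum_n\mathbf c_ne^{i(n-N/2)\lambda}.$$
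For every fixed complex vector $\mathbf c$,
$$f_j\int_{I_j}|\mathbf c\cdot\mathbf e|^2d\mu\le2f_j\,\mathbf c^*M_j\mathbf c\le\frac2D|\mathbf c|_\Sigma^2 .$$
For $\lambda_0\in I_j$, write $\mathbf C(\lambda)=\mathbf C(\lambda_0)+\int_{\lambda_0}^\lambda\mathbf C'$. The inequalities of Minkowski and Cauchy–Schwarz give
$$f_j\int_{I_j}|\mathbf C\cdot\mathbf e|^2d\mu\le\frac4D\Big(|\mathbf C(\lambda_0)|_\Sigma^2+\frac\pi N\int_{I_j}|\mathbf C'|_\Sigma^2\,d\lambda\Big).$$
Average over $\lambda_0$ and sum over $j$. The left side becomes the contribution of $x^{(1)}$ to the variance in (5). With $S=\sum_n|\mathbf c_n|_\Sigma^2$, orthogonality of cosines yields
$$\int_0^\pi|\mathbf C|_\Sigma^2\,d\lambda=\pi S,\qquad \int_0^\pi|\mathbf C'|_\Sigma^2\,d\lambda\le\pi N^2S/4 .$$
That contribution is therefore at most
$$\frac{4N}D\Big(1+\frac{\pi^2}4\Big)S\le\frac{\sqrt N}2\,S .$$
The white noise contributes at most $(m+1)\epsilon^2\sum_n\|\mathbf c_n\|^2\le(m+1)S\le\sqrt N S/2$. Adding the two bounds proves (5). ∎

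## References

1. J. Theiler, S. Eubank, A. Longtin, B. Galdrikian and J. D. Farmer, Physica D 58 (1992) 77.
2. T. Schreiber and A. Schmitz, *Improved surrogate data for nonlinearity tests*, Phys. Rev. Lett. 77 (1996) 635.
3. T. Schreiber and A. Schmitz, *Surrogate time series*, Physica D 142 (2000) 346; chao-dyn/9909037.
4. D. Kugiumtzis, *Surrogate data test for nonlinearity including nonmonotonic transforms*, Phys. Rev. E 62 (2000) R25.
5. D. Kugiumtzis, *Statically transformed autoregressive process and surrogate data test for nonlinearity*, Phys. Rev. E 66 (2002) 025201.
6. K.-S. Chan, *On the validity of the method of surrogate data*, Fields Inst. Commun. 11 (1997) 77.
7. E. Mammen, S. Nandi, T. Maiwald and J. Timmer, Int. J. Bifurcation Chaos 19 (2009) 403.
8. C. Diks, J. C. van Houwelingen, F. Takens and J. DeGoede, Phys. Lett. A 201 (1995) 221.
9. D. Ryabko, *Testing composite hypotheses about discrete ergodic processes*, TEST 21 (2012) 317.
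10. M. Barahona and C.-S. Poon, Nature 381 (1996) 215.
11. W.-K. Chen, N. Dafnis and G. Paouris, *Improved Hölder and reverse Hölder inequalities for Gaussian random vectors*, Adv. Math. 280 (2015) 643; arXiv:1306.2410.
12. G. Kindler and R. O'Donnell, *Gaussian noise sensitivity and Fourier tails*, Proc. IEEE Conf. on Computational Complexity (2012).
13. M. Cencini, M. Falcioni, E. Olbrich, H. Kantz and A. Vulpiani, *Chaos or noise: difficulties of a distinction*, Phys. Rev. E 62 (2000) 427.
14. T. Sauer, J. A. Yorke and M. Casdagli, *Embedology*, J. Stat. Phys. 65 (1991) 579.
15. M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford, *Uniform sampling for matrix approximation*, arXiv:1408.5099.
16. P. X. Gallagher, *The large sieve*, Mathematika 14 (1967) 14.
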